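\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\probs}{\mathcal{P}}
\newcommand{\risk}{\mathcal{R}}
\newcommand{\loc}{\mathcal{N}}
\newcommand{\fock}{\mathcal{H}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\cp}{\mathrm{cap}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
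\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Optimal Separation and Exact Minimax Rates\\for Nonparametric Mixture Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aragam, Dan, Xing and Ravikumar showed that a regular nonparametric mixture is identifiable, and can be learned consistently, when its components are separated by more than four times their diameter. We show that the optimal constant is three. For convex metrics we find the optimal constant for infinitely many values of the number of components. We then determine how fast the components can be learned when they are Gaussian convolutions. In every dimension and for arbitrary disjoint compact latent supports, the best constant $\kappa$ in the rate $\exp(-\kappa\log n/\log\log n)$ is the level at which the supports merge in the sublevel sets of their pluricomplex Green function. For intervals, and for balls with collinear centers, we find the minimax risk itself up to a constant factor. A single estimator attains these rates without knowing the supports, provided that they are the single-linkage clusters of their union. For intervals we also find the leading constant, on a set of sample sizes of logarithmic density one: the risk is asymptotically a step function of $n$.
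\end{abstract}

\section{Introduction}
\label{sec:intro}

Model-based clustering describes a population by a finite mixture
\begin{align}
\label{eq:mix}
\Gamma=\sum_{k=1}^{K}\lambda_k\gamma_k,\qquad \lambda_k>0,\quad \sum_{k=1}^K\lambda_k=1,
\end{align}
and assigns each point to its most likely component. For Gaussian components this decomposition is unique \citep{teicher}. For nonparametric components it is not, and some further condition is needed before the clusters are even defined. Aragam, Dan, Xing and Ravikumar \citep{adxr} proposed to approximate $\Gamma$ by an overfitted parametric mixture and to cluster its atoms. They proved identifiability and consistency when the $\gamma_k$ are more than $4\eta$ apart, where $\eta$ is the limiting diameter of the clusters of atoms. They left two questions open: \emph{how much separation is needed}, and \emph{at what rate can the components be learned?}

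On the first question, it is remarked in \citep[Section~3.5]{adxr} that any constant above $2$ can replace $4$. Later work gives separation conditions for particular kernel algorithms \citep{vankadara}, and identifiability conditions based on the geometry of latent supports \citep{ay,zwgn,cn}. The second question has been studied for the example treated in \citep[Corollary~4.4]{adxr}, where $\gamma_k$ is the convolution of a Gaussian with a compactly supported measure. Aragam and Yang \citep{ay} constructed uniformly consistent estimators. Aragam and Tai \citep{at} showed that the sample complexity is $(1/\eps)^{\Theta(\log\log(1/\eps))}$ for two unit intervals whose centers are more than $4$ apart, and Zhang, Wei, Guha and Nguyen \citep{zwgn} obtained posterior contraction rates of the same type. Most recently, Nguyen, Le, Bariletto and Ho \citep{nlbh} proved upper and lower bounds of the form $\exp(-c\log n/\log\log n)$ in every dimension, for local features such as the mass of a separated block of atoms. These results determine the \emph{logarithm} of the risk up to a constant factor, so they do not distinguish the risk from its square.

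\paragraph{Contributions}
We prove three theorems.
\begin{enumerate}[label=\arabic*.,leftmargin=0.6cm]
\item \emph{Optimal separation} (Section~\ref{sec:sep}). In the full generality of \citep{adxr}, the constant $4$ can be replaced by $3$ and by nothing smaller. In particular, the remark quoted above is incorrect. For convex metrics and $K=\nu^2-\nu+1$, with $\nu-1\ge3$ a prime power, the optimal constant is $3-2/\nu$ (Theorem~\ref{thm:sep}).
\item \emph{The exact exponent} (Section~\ref{sec:exponent}). For Gaussian convolutions with arbitrary disjoint compact latent supports in $\R^d$, we identify the best constant in the exponent of the rate (Theorem~\ref{thm:exp}).
\item \emph{The exact risk} (Section~\ref{sec:order}). For any $K$ disjoint intervals, or balls with collinear centers, the minimax risk is of order $m^{-1/2}e^{-\kappa m}$, where $m$ is the largest integer with
\[
m!\,\cp^{-2m}\exp\big(\tfrac{2}{\pi}(b-a)\sqrt m\,\big)\le n .
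\]
Here $\cp$ is the logarithmic capacity of the union of the intervals, $b-a$ is its diameter, and $\kappa$ is the smallest critical value of its Green function. On the line we also obtain the leading constant for most $n$ (Theorem~\ref{thm:order}).
\end{enumerate}
The exponent and the order are attained by clustering an overfitted Gaussian mixture, with no knowledge of the supports, as long as single linkage identifies them. Section~\ref{sec:bayes} applies this to the Bayes optimal partition, and Section~\ref{sec:disc} lists what remains open. The proofs are in the appendix.

\paragraph{Overview}
A sample of size $n$ reveals about $\log n/\log\log n$ moments of the latent measure, and almost nothing else. The risk is therefore governed by polynomial approximation of the indicator of one support. This duality between moment matching and approximation is a standard tool \citep{dl,lns,cl,wy}, and Ali \citep{ali} recently used it to find a sharp exponent in a Poisson mixture problem. Combined with Siciak's approximation theorem \citep{siciak}, it leads to $\kappa$.

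Each further moment reduces the risk by a constant factor. To find the risk itself, we must therefore count the available moments to within $O(1)$. We do so by identifying linear estimators with entire functions in a weighted Fock space, and solving an extremal problem of Szeg\H{o} type in that space. This is the source of the term $\frac2\pi(b-a)\sqrt m$.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $K\ge2$ is known and $\Lambda=\sum_k\lambda_k\delta_{\gamma_k}$ is the mixing measure in \eqref{eq:mix}. We write $\probs(S)$ for the probability measures on $S$, $\norm{\cdot}_S$ for the supremum norm on $S$, and $\Pi_m$ for the polynomials of degree at most $m$. Positive constants $C,c_0$ may change from line to line. They depend on the fixed data of the problem, but not on $m$ or $n$.

\subsection{Overfitted mixtures}

We recall the framework of \citep{adxr}. Fix a metric $\rho$ on probability measures and a base family whose finite mixtures are identifiable. For each $\Gamma$ and each large $L$, fix a $\rho$-projection $\sum_\ell\omega_\ell q_\ell$ of $\Gamma$ onto the mixtures of at most $L$ base measures, with all $\omega_\ell>0$. An \emph{assignment} $\alpha_L$ partitions the atoms $q_\ell$ into $K$ nonempty groups. Let $Q_k(\alpha_L)$ be the normalized mixture of the $k$th group, and let $\Delta_k(\alpha_L)$ be the $\rho$-diameter of the convex hull of that group.

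\begin{defn}[Separation]
$\Lambda$ is \emph{regular} if the projections exist and converge to $\Gamma$, and there are assignments $\alpha_L$ such that $Q_k(\alpha_L)\to\gamma_k$ and the weight of the $k$th group tends to $\lambda_k$. It is \emph{separated with constant $c$} if, for such assignments,
\[
\min_{i\ne j}\rho(\gamma_i,\gamma_j)>c\,\eta,\qquad \eta:=\limsup_{L\to\infty}\max_k\Delta_k(\alpha_L).
\]
\end{defn}

A family of regular mixing measures is \emph{clusterable} if one rule recovers such assignments from the projections. By \citep[Corollary~3.3, Theorems~4.1 and~4.3]{adxr}, separation with a constant $c>4$ implies clusterability, identifiability and consistency.

\subsection{Convolutional mixtures}

Let $\phi$ be the standard Gaussian density and let $\Theta\subset\R^d$ be a known closed ball. Let $E_1,\dots,E_K\subset\Theta$ be disjoint nonempty compact sets with union $E$. For $P\in\probs(E)$, we observe $X_1,\dots,X_n$ i.i.d.\ with density
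\[
f_P:=P*\phi=\sum_{k=1}^K g_k,\qquad g_k:=(\one_{E_k}P)*\phi .
\]
Thus $g_k$ is the density of $\lambda_k\gamma_k$. The minimax risk, for estimators that know the $E_k$, is
\[
\risk_n:=\inf_{\wh g}\sup_{P\in\probs(E)}\E\max_k\norm{\wh g_k-g_k}_1 .
\]
When the weights are bounded below, this loss is equivalent to the error in $\lambda_k$ plus the variational error in $\gamma_k$. All our lower bounds on $\risk_n$ already hold for the weights.

Put $H^2(f,f')=\int(\sqrt f-\sqrt{f'})^2$, $\chi^2(f,f')=\int(f-f')^2/f'$, and
\[
\ell_n:=\frac{\log n}{\log\log n},\qquad \delta_n:=\frac{(\log n)^{d+1}}{\sqrt n}.
\]
Let $\tilde f$ be the nonparametric maximum likelihood estimator of $f_P$. By \citep[Theorem~2.1]{sg}, uniformly over $P\in\probs(\Theta)$, we have $H^2(\tilde f,f_P)\le C(\log n)^{d+1}/n$ with probability at least $1-2/n$. For large $n$, the \emph{good event} $\{H(\tilde f,f_P)\le\delta_n\}$ therefore has probability at least $1-2/n$.

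\subsection{Green functions}

The pluricomplex Green function of a compact set $S\subset\CC^d$ is
\[
V_S(z):=\sup\big\{\tfrac1m\log|p(z)|: m\ge1,\ p\in\Pi_m,\ \norm{p}_S\le1\big\}\in[0,\infty].
\]
Its sublevel sets $\{V_S\le t\}$ are compact, and by definition
\begin{align}
\label{eq:bw}
|p(z)|\le\norm{p}_S\,e^{mV_S(z)},\qquad p\in\Pi_m .
\end{align}
We use the following known facts. See \citep{siciak,klimek,levenberg} for the first two and \citep{widom,csz} for the third.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $S\subset\R^d$, then $\{V_S=0\}=S$. The function $V_S$ is finite and continuous if $S$ is a finite union of convex bodies in $\R^d$, or the closed $r$-neighborhood in $\CC^d$ of a compact set.
\item\label{F2} If $V_S$ is finite and continuous and $u$ is holomorphic on $\{V_S<t\}$, $t>0$, then $\limsup_m\,(\inf_{p\in\Pi_m}\norm{u-p}_S)^{1/m}\le e^{-t}$.
\item\label{F3} Let $I\subset\R$ be a finite union of nondegenerate compact intervals, with equilibrium measure $\omega_I$ and capacity $\cp$. Then $V_I(z)=\int\log|z-t|\,d\omega_I(t)-\log\cp$. The monic polynomial of degree $j$ of least norm on $I$ has norm at most $C\,\cp^{j}$. Its zeros are simple and lie in the convex hull of $I$, with at most one in each gap.
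\end{enumerate}

\section{Separation and clusterability}
\label{sec:sep}

A \emph{minimum-diameter clustering} is an assignment that minimizes the largest distance between two atoms of the same group. Call $\rho$ \emph{convex} if it is jointly convex in its two arguments. The variational and $L_1$-Wasserstein metrics are convex, as is every maximum mean discrepancy.

\begin{thm}
\label{thm:sep}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $\rho$ be any metric and $c=3$. Alternatively, let $\rho$ be convex and $c=3-2/\nu$, where $\nu\ge4$ is real and $K\le\nu^2-\nu+1$. If $\Lambda$ is separated with constant $c$, then for all large $L$ the assignment $\alpha_L$ is, up to labels, the unique minimum-diameter clustering. Hence the family of all such $\Lambda$ is clusterable and identifiable.
\item Let $\nu-1\ge2$ be a prime power and $K=\nu^2-\nu+1$. There are a base family, an $L_1$-Wasserstein metric $\rho$, and two distinct regular mixing measures with the same mixture $\Gamma$, each of which has $\eta=1$ and $\min_{i\ne j}\rho(\gamma_i,\gamma_j)\ge3-2/\nu$.
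\end{enumerate}
\end{thm}

Letting $\nu\to\infty$ shows that $3$ is the best constant valid for all $K$. The case $\nu=3$ shows that every constant below $7/3$ already fails for $K=7$.

A unique minimizer among finitely many assignments is unchanged by small perturbations of the atoms. Minimum-diameter clustering therefore recovers $\alpha_L$ from consistent estimates of the atoms. This is the only use of separation in the consistency theorem \citep[Theorem~4.3]{adxr}, so that theorem also holds for this clustering rule with the constants in (a).

\section{Estimation}
\label{sec:est}

We now turn to convolutional mixtures, where much less separation suffices and rates can be computed.

\subsection{An estimator that does not know the supports}

\begin{defn}[Linked supports]
The sets $E_1,\dots,E_K$ are \emph{linked} if there is $t<\min_{j\ne k}\dist(E_j,E_k)$ such that any two points of the same $E_k$ are joined by a finite chain in $E_k$ with steps of length at most $t$.
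\end{defn}

This says that the $E_k$ are the single-linkage clusters of $E$; conditions of this kind appear in \citep{ay,zwgn}. Disjoint connected sets are linked, however close they are.

\begin{remark}
Take the Gaussians with means in $\Theta$ as the base family, let $\rho$ be the Hellinger or variational metric, and let $\supp P=E$. Then separation with constant $3$ implies that the supports are linked. Indeed, by compactness and the injectivity of $P\mapsto f_P$, the $k$th group converges weakly to $P(\cdot\mid E_k)$. So Gaussians centered in the same $E_k$ are within $\eta$ of each other, and those centered in different sets are more than $3\eta-2\eta$ apart. Finally, $\rho$ is an increasing function of the distance between the centers.
\end{remark}

A stray atom of tiny weight can ruin single linkage. We avoid such atoms by choosing a fit all of whose atoms are confirmed by every other good fit.
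\begin{enumerate}
\item Let $\mathcal C_n$ be the set of finitely supported $Q\in\probs(\Theta)$, with rational atoms and weights, such that $H(f_Q,\tilde f)<2\delta_n$.
\item Let $\wh P$ be the first element of $\mathcal C_n$, in a fixed enumeration, that minimizes
\[
s(Q):=\sup_{Q'\in\mathcal C_n}\ \max_{\theta\in\supp Q}\dist(\theta,\supp Q')
\]
to within $1/n$.
\item Split $\supp\wh P$ into $K$ groups $\wh E_k$ by single linkage, and return $\wh g_k=(\one_{\wh E_k}\wh P)*\phi$.
\end{enumerate}
If a step cannot be carried out, return $\wh g_k=0$.

For any $P_0$ with $\supp P_0=E$, let $\loc(P_0):=\{P\in\probs(E):P\ge P_0/2\}$. This class contains $P_0$. The risk of our estimator over it is
\[
\wh\risk_n(P_0):=\sup_{P\in\loc(P_0)}\E\min_{\sigma}\max_k\norm{\wh g_{\sigma(k)}-g_k}_1 ,
\]
where $\sigma$ ranges over permutations.

\begin{remark}
Every estimator has risk at least $c_0\risk_n$ in this sense. Replacing each observation, with probability $1/2$, by a draw from $f_{P_0}$ turns a sample for $P\in\probs(E)$ into one for $(P+P_0)/2$. So the labeled minimax risk over $\loc(P_0)$ is at least $\risk_n/2$. Moreover, as $P$ ranges over $\loc(P_0)$, the $g_k$ range over $K$ disjoint compact subsets of $L^1$. Hence the labels can be read off whenever the loss is below a fixed constant.
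\end{remark}

\subsection{The exponent in every dimension}
\label{sec:exponent}

\begin{defn}[Merging level]
$E$ \emph{splits at level} $t\ge0$ if $\{V_E\le t\}\subset\CC^d$ is a disjoint union of compact sets $Z_k\supset E_k$. The \emph{merging level} $\kappa$ is the supremum of all such $t$.
\end{defn}

By \ref{F1}, the compact sets $\{V_E\le t\}$ decrease to $E$ as $t\downarrow0$, so $\kappa\in(0,\infty]$.

\begin{thm}
\label{thm:exp}
Let $E_1,\dots,E_K$ be arbitrary disjoint nonempty compact sets.
\begin{enumerate}[label=(\alph*)]
\item We have $\limsup_n\risk_n^{1/\ell_n}=e^{-\kappa}$. If every $V_{E_k}$ is finite and continuous, then $\kappa<\infty$ and
\[
\risk_n=\exp\Big(-(\kappa+o(1))\frac{\log n}{\log\log n}\Big).
\]
\item If the supports are linked, then $\limsup_n\wh\risk_n(P_0)^{1/\ell_n}\le e^{-\kappa}$ for every $P_0$ with support $E$.
\end{enumerate}
\end{thm}

The merging level is invariant under affine maps. The exponent therefore does not depend on the (known) covariance of the Gaussian kernel.

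\subsection{The exact risk}
\label{sec:order}

Call the supports \emph{axial} if their orthogonal projections onto some line are disjoint nondegenerate intervals $I_k\subset E_k$. Disjoint intervals in $\R$ are axial. So are disjoint balls with collinear centers, and in particular any two disjoint balls.

Number the intervals from left to right, put $I=\bigcup_kI_k$ and $V=V_I$, and place the origin of the line at the mean of $\omega_I$. Let $[a,b]$ be the convex hull of $I$, and let $\beta=(a+b)/2$. By \ref{F3}, $V''<0$ on the gap between $I_k$ and $I_{k+1}$, so $V$ has a unique maximum $\kappa_k=V(x_k)$ there. Define
\[
\eps_m:=m^{-1/2}\exp\big(-m\min_k\kappa_k\big),\qquad
N_m:=m!\,\cp^{-2m}\exp\big(\tfrac2\pi(b-a)\sqrt m\,\big),
\]
and $m_n:=\max\{m:N_m\le n\}$. Note that $N_{m+1}/N_m\asymp m$ and $m_n\sim\ell_n$. Let $\xi_k=\one_{(-\infty,x_k)}$. Fix an index $k_*$ minimizing $\kappa_k$, write $\xi=\xi_{k_*}$, and put
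\[
A_m:=\min_{p\in\Pi_m}\max_{\theta\in I}\big|\xi(\theta)-e^{-\beta\theta}p(\theta)\big| .
\]

\begin{thm}
\label{thm:order}
Suppose that the supports are axial.
\begin{enumerate}[label=(\alph*)]
\item $\risk_n\asymp\eps_{m_n}$.
\item If the supports are linked, then $\wh\risk_n(P_0)=O(\eps_{m_n})$ for every $P_0$ with support $E$.
\item Let $d=1$ and let $k_*$ be unique, as it is when $K=2$. If $m\to\infty$, $n/N_m\to\infty$ and $n/N_{m+1}\to0$, then $\risk_n=(1+o(1))A_m$.
\end{enumerate}
\end{thm}

Comparison with Theorem~\ref{thm:exp} gives $\kappa=\min_k\kappa_k$. Part (c) covers all $n$ with $N_m\log m\le n\le N_{m+1}/\log m$ for some $m$, a set of logarithmic density one. In the geometry of \citep{at} everything is explicit, and any positive gap is allowed.

\begin{cor}
\label{cor:two}
Let $E_1,E_2\subset\R^d$ be balls of diameter $1$ whose centers are at distance $s>1$. Then
\[
N_m=m!\,(4/s)^m\exp\big(\tfrac2\pi(s+1)\sqrt m\,\big),\qquad \risk_n\asymp m_n^{-1/2}s^{-m_n/2}.
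\]
The sample size needed for risk $\eps$ is $(1/\eps)^{(2/\log s+o(1))\log\log(1/\eps)}$. If $d=1$, $j\to\infty$, $n/N_{2j+1}\to\infty$ and $n/N_{2j+3}\to0$, then
\[
\risk_n=(1+o(1))\,\frac{s^{-j}}{\sqrt{\pi(s^2-1)\,j}} .
\]
\end{cor}

Thus the risk stays asymptotically constant while $n$ grows by a factor of almost $j^2$, and then drops by the factor $s$.

\section{Bayes optimal clustering}
\label{sec:bayes}

The Bayes optimal partition assigns $x$ to $\argmax_kg_k(x)$. The plug-in rule $\argmax_k\wh g_k(x)$ has excess misclassification probability at most $\sum_k\norm{\wh g_k-g_k}_1$ after relabeling, so it inherits the upper bounds of Section~\ref{sec:est}. The rate of convergence of the partition itself was left open in \citep[Section~5.2]{adxr}. For two intervals, the partition consists of two half-lines that meet at a point $\tau(P)$, and we can give its exact rate.

\begin{cor}
\label{cor:bayes}
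Let $E_1,E_2\subset\R$ be disjoint nondegenerate intervals and let $\supp P_0=E$. Then
\[
\inf_{\wh\tau}\sup_{P\in\loc(P_0)}\E\min\{1,|\wh\tau-\tau(P)|\}\asymp\eps_{m_n},
\]
and the boundary of the plug-in partition attains this rate.
\end{cor}

\section{Discussion}
\label{sec:disc}

We have found the optimal separation constant for clustering overfitted mixtures, and the exact rate at which Gaussian convolutions can be learned. Several questions remain. Theorem~\ref{thm:sep} is optimal over all metrics and base families, but a particular metric, such as the Hellinger metric, may admit a smaller constant. For supports that are not axial we determine only the exponent, and for irregular supports only as a limit superior. We do not know the leading constant of the risk in the windows $n\asymp N_m$, or when the supports are unknown. We have also assumed a known covariance, whereas \citep{nlbh} obtain rates for an unknown one; it would be interesting to know whether $\kappa$ changes. Finally, we make no claim that our estimator can be computed efficiently.

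\appendix

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:sep}}

(a) Write $Q_i=Q_i(\alpha_L)$ and $\Delta=\max_k\Delta_k(\alpha_L)$. For large $L$ we have $\rho(Q_i,Q_{i'})>c\Delta$ whenever $i\ne i'$. Call the groups of $\alpha_L$ \emph{rows}. Suppose that a different partition into $K$ groups, called \emph{columns}, has all its diameters at most $\Delta$.

Let $\mathcal I$ be the set of rows that contain no column, and let $\mathcal J$ be the set of columns that meet at least two rows. Put $k=|\mathcal I|$. At least $K-k$ columns lie inside rows, so $|\mathcal J|\le k$. The partitions differ, so $\mathcal J\ne\emptyset$. Two rows that meet a common column satisfy $\rho(Q_i,Q_{i'})\le3\Delta$. This is a contradiction if $c=3$.

Now let $\rho$ be convex and $c=3-2/\nu$. Let $a_{ij}$ be the fraction of the weight of row $i$ that lies in column $j$. Let $b_{ii'}$ be the sum of $a_{ij}$ over the columns $j$ that meet row $i'$. We claim that
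\begin{align}
\label{eq:overlap}
b_{ii'}+b_{i'i}<2/\nu,\qquad i\ne i'.
\end{align}
This is trivial unless the two rows meet a common column. In that case, draw atoms $q,q'$ from the two rows according to their weights. Always $\rho(q,q')\le3\Delta$, and $\rho(q,q')\le2\Delta$ if the column of either atom meets the row of the other. We can couple $q$ and $q'$ so that this event has probability $\min\{1,b_{ii'}+b_{i'i}\}$. Convexity gives $c\Delta<\E\rho(q,q')\le(3-\min\{1,b_{ii'}+b_{i'i}\})\Delta$, which proves \eqref{eq:overlap}.

For $j\in\mathcal J$, let $d_j$ be the number of rows of $\mathcal I$ that meet column $j$, and let $s_j=\sum_{i\in\mathcal I}a_{ij}$. Then $\sum_{j\in\mathcal J}s_j=k$. By \eqref{eq:overlap}, any two rows meeting column $j$ have $a_{ij}+a_{i'j}<2/\nu$. We claim that
\[
s_j(d_j-1)>(2\nu-1)s_j-\nu .
\]
If $d_j\ge2$, averaging over pairs of rows gives $d_j>\nu s_j>0$, and the claim follows from $\nu(s_j-1)^2\ge0$. If $d_j\le1$, the left side is $0$ and $s_j<2/\nu$, so the right side is less than $4-2/\nu-\nu<0$. Summing over $j$ and using \eqref{eq:overlap},
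\[
\frac{k(k-1)}{\nu}\ge\sum_{\substack{i,i'\in\mathcal I\\ i\ne i'}}b_{ii'}=\sum_{j\in\mathcal J}s_j(d_j-1)>(2\nu-1)k-\nu|\mathcal J|\ge(\nu-1)k .
\]
Hence $K\ge k>\nu^2-\nu+1$, a contradiction. (This count is a weighted form of the Moore bound for graphs of girth six.)

So $\Gamma$ determines $\alpha_L$ up to labels for large $L$. It therefore determines $\Lambda$, which is the limit of the grouped mixing measures.

(b) Take a projective plane of order $\nu-1$. It has $K$ points and $K$ lines, and each point lies on $\nu$ lines. The sample space is the set of flags $(p,l)$ with $p\in l$, with the graph metric in which two flags are adjacent if they share a point or a line. The base measures are the point masses, $\rho$ is the $L_1$-Wasserstein metric, and $\Gamma$ is uniform. For large $L$, $\Gamma$ is its own projection.

Grouping the flags by their point gives a regular mixing measure with components $\gamma_p$ and $\eta=1$. Let $l_0$ be the line through $p\ne p'$. The flags $(p,l)$ and $(p',l')$ are adjacent only if $l=l'=l_0$, and they are within distance two only if $l=l_0$ or $l'=l_0$. Their distance is thus at least $3-\one\{l=l_0\}-\one\{l'=l_0\}$. Taking expectations under any coupling gives $\rho(\gamma_p,\gamma_{p'})\ge3-2/\nu$. By duality, grouping by lines gives a second mixing measure with the same properties. \qed

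\subsection{Properties of the estimator}

The first lemma is due to Jia, Polyanskiy and Wu \citep{jpw}. We include a short proof.

\begin{lemma}
\label{lem:chi}
For $P,Q\in\probs(\Theta)$ we have $\chi^2(f_Q,f_P)\le CH^2(f_Q,f_P)$.
\end{lemma}

\begin{proof}
Let $\Theta\subset\{|\theta|\le B\}$ and $y=f_Q/f_P$. Then $\log y$ is $2B$-Lipschitz and $y(x)\le Ce^{2B|x|}$. Put $y_0=4e^{4B^2\sqrt d}$. Where $y\le y_0$, we have $(y-1)^2\le C(\sqrt y-1)^2$. Where $y(x)>y_0$,
\[
(y(x)-1)^2f_P(x)\le Ce^{2B|x|}f_Q(x)\le C\sum_{v\in\{\pm2B\}^d}f_Q(x-v).
\]
At each such point $x-v$ we have $y\ge4$, and so $f_Q\le4(\sqrt{f_Q}-\sqrt{f_P})^2$. Now integrate.
\end{proof}

Write $S^r$ for the closed $r$-neighborhood of $S$ in $\R^d$.

\begin{lemma}
\label{lem:supp}
Let the supports be linked and let $r>0$ be small. For $n\ge n_0(P_0,r)$ and all $P\in\loc(P_0)$, on the good event,
\begin{align}
\label{eq:fit}
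\wh P\in\probs(E^r),\qquad \wh g_k=(\one_{E_k^r}\wh P)*\phi\ \text{ after relabeling},\qquad \chi^2(f_{\wh P},f_P)\le C\delta_n^2 .
\end{align}
\end{lemma}

\begin{proof}
Every $Q\in\mathcal C_n$ has $H(f_Q,f_P)\le3\delta_n$, so the last claim follows from Lemma~\ref{lem:chi}. Put $r'=r/4$. We show that for large $n$, $H(f_Q,f_P)\le3\delta_n$ implies $E\subset(\supp Q)^{r'}$. Otherwise there are counterexamples $P_n,Q_n$ along a subsequence, with points $\theta_n\in E$ farther than $r'$ from $\supp Q_n$. Pass to limits $P,Q,\theta$. Then $f_Q=f_P$, so $Q=P\ge P_0/2$. But $Q$ vanishes near $\theta\in\supp P_0$, a contradiction.

Discretizing $P$ gives some $Q_0\in\mathcal C_n$ supported in $E^{r'}$, and then $s(Q_0)\le2r'$. Hence $s(\wh P)\le3r'$ for large $n$. Taking $Q'=Q_0$ in the definition of $s$ gives $\supp\wh P\subset E^{r}$. Also $E\subset(\supp\wh P)^r$. So the atoms in $E_k^r$ are joined by chains with steps at most $t+2r$, while atoms near different supports are at least $\min_{j\ne k}\dist(E_j,E_k)-2r>t+2r$ apart. Single linkage returns exactly these groups.
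\end{proof}

If the $E_k$ are known, then any $\wh P\in\probs(E)$ with $H(f_{\wh P},\tilde f)<2\delta_n$ gives \eqref{eq:fit} on the good event, for all $P\in\probs(E)$. The complement of the good event contributes $O(1/n)$ to either risk. For the upper bounds it therefore suffices to bound the loss under \eqref{eq:fit}.

For the lower bounds we use Le Cam's two-point method. If $n\chi^2(f_{P_+},f_{P_-})\to0$, then every estimator of a real functional $T$ has maximal absolute risk at least $(\frac12-o(1))|T(P_+)-T(P_-)|$.

\subsection{Proof of Theorem~\ref{thm:exp}}

Let $S_r$ be the closed $r$-neighborhood of $E$ in $\CC^d$. For small $r$, extend $\one_{E_k}$ to a locally constant function $e_k$ on $S_r$. Put $\err_m=\max_k\inf_{p\in\Pi_m}\norm{e_k-p}_E$.

\begin{lemma}
\label{lem:approx}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $0<t<\kappa$, there are $r>0$ and $C$ such that $\inf_{p\in\Pi_m}\norm{e_k-p}_{S_r}\le Ce^{-tm}$ for all $k,m$.
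\item $\limsup_m\err_m^{1/m}\ge e^{-\kappa}$.
\item If every $V_{E_k}$ is finite and continuous, then $\kappa<\infty$ and $\liminf_m\err_m^{1/m}\ge e^{-\kappa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $E$ split at a level $t'>t$, and let $U_k\supset Z_k$ be disjoint open sets. As $r\downarrow0$, $\norm{p}_{S_r}\to\norm{p}_E$ for every polynomial $p$, so $V_{S_r}\uparrow V_E$. The compact sets $\{V_{S_r}\le t'\}$ thus decrease to $\{V_E\le t'\}$, and they lie in $\bigcup_kU_k$ for small $r$. Apply \ref{F1} and \ref{F2} to $\one_{U_k}$.

(ii) Suppose that $\err_m\le Ce^{-t'm}$ for all $m$, and let $0<t<t'$. We show that $E$ splits at level $t$. Fix $k$ and let $p_m$ be best approximations to $e_k$. Put $u_0=p_0$ and $u_j=p_j-p_{j-1}$, so that $\norm{u_j}_E\le Ce^{-t'j}$. By \eqref{eq:bw}, $\sum_ju_j$ converges absolutely and uniformly on $Z=\{V_E\le t\}$, to a continuous function $h_k$ that equals $\one_{E_k}$ on $E$.

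The polynomials $\sum_{i+j\le m}u_iu_j-p_m\in\Pi_m$ converge on $Z$ to $h_k^2-h_k$. On $E$ this limit vanishes, so there they are $O(me^{-t'm})$. By \eqref{eq:bw} they tend to zero on $Z$. Hence $h_k$ takes only the values $0$ and $1$. The sets $\{h_k=1\}$ are open and closed in $Z$ and meet $E$ exactly in $E_k$. Making them disjoint, and adding the rest of $Z$ to one of them, gives the splitting.

(iii) The function $V_E\le V_{E_1}$ is bounded on the connected set $\Theta$, so $\kappa<\infty$. Let $t>\kappa$ and $\epsilon>0$. Choose $r$ so that, for each $j$, $V_{E_j}\le\epsilon$ on the complex $2r$-neighborhood of $E_j$. The open set $\{V_{S_r}<t\}$ contains $\{V_E\le(t+\kappa)/2\}$, which does not split. It therefore contains a polygonal path from some $E_k$ to a different $E_{k'}$.

Let $p\in\Pi_m$ satisfy $\norm{e_k-p}_E\le\err_m$. On each $E_j$, apply \eqref{eq:bw} to $p$ minus the constant value of $e_k$. Cauchy's estimate then gives $\norm{\partial_ip}_{S_r}\le r^{-1}e^{\epsilon m}\err_m$ for every $i$. Apply \eqref{eq:bw} to $\partial_ip$ and integrate along the path. This yields $1-2\err_m\le Ce^{(t+\epsilon)m}\err_m$.
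\end{proof}

\emph{Upper bounds.} Fix $0<t<\kappa$, take $r$ from Lemma~\ref{lem:approx}(i), and assume \eqref{eq:fit}. With $\mu=\wh P-P$, the norm $\norm{\wh g_k-g_k}_1$ is the supremum of $|\int e_ku\,d\mu|$ over $u=h*\phi$ with $|h|\le1$. Such a $u$ is entire and $|u(z)|\le e^{|z|^2/2}$. Its homogeneous Taylor components therefore satisfy $\norm{u_i}_{S_r}\le C(2e^t)^{-i}$.

Let $p_j\in\Pi_j$ be the approximations to $e_k$ from the lemma, and put $q=\sum_{i\le m}u_ip_{m-i}\in\Pi_m$. Then $\norm{e_ku-q}_{S_r}\le Ce^{-tm}$ and $\norm{q}_{S_r}\le C$. Let $h_q$ be the polynomial with $h_q*\phi=q$. Expanding in Hermite polynomials and using Cauchy's estimates gives, for $\theta\in E$,
\[
\int|h_q(x)|^2\phi(x-\theta)\,dx=\sum_{|\alpha|\le m}\frac{|\partial^\alpha q(\theta)|^2}{\alpha!}\le C^mm! .
\]
Since $\int q\,d\mu=\int h_q(f_{\wh P}-f_P)$, the Cauchy--Schwarz inequality gives
\[
\norm{\wh g_k-g_k}_1\le Ce^{-tm}+C^m\sqrt{m!}\,\delta_n .
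\]
For $m=\lfloor(1-\epsilon)\ell_n\rfloor$ we have $m!\le n^{1-\epsilon}$, so the last term is at most $n^{-\epsilon/2+o(1)}$. Letting $\epsilon\downarrow0$ and $t\uparrow\kappa$ proves (b) and the upper bound in (a).

\emph{Lower bound.} By the Hahn--Banach theorem, there is a signed measure $\mu$ on $E$ that annihilates $\Pi_m$, with $|\mu|(E)\le1$ and $\mu(E_k)=\err_m$ for some $k$. Fix $\theta_0\in E$ and put
\[
P_\pm=\tfrac12(|\mu|\pm\mu)+\big(1-\tfrac12|\mu|(E)\big)\delta_{\theta_0}.
\]
Then $P_+-P_-=\mu$, and
\[
\chi^2(f_{P_+},f_{P_-})\le2\int\frac{(\mu*\phi)^2}{\phi(\cdot-\theta_0)}=2\iint e^{\langle\theta-\theta_0,\theta'-\theta_0\rangle}d\mu(\theta)\,d\mu(\theta')\le2\sum_{j>m}\frac{C^j}{j!}.
\]
This is $o(1/n)$ for $m=\lceil(1+\epsilon)\ell_n\rceil$, so $\risk_n\ge(\frac12-o(1))\err_m$. Every large $m$ arises in this way from some $n$. Parts (ii) and (iii) of Lemma~\ref{lem:approx} complete the proof. \qed

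\subsection{A weighted Fock space}

From now on the supports are axial, $m$ is large, and $M=(b-a)/2$. We write $\kappa_*=\min_k\kappa_k$. This subsection and the next concern one variable. Since $\omega_I$ has mean zero, \ref{F3} gives $V(z)=\log(|z|/\cp)+O(|z|^{-2})$ at infinity. Hence
\begin{align}
\label{eq:far}
e^{mV(z)}\asymp(|z|/\cp)^m,\qquad |z|\ge\sqrt m/2 .
\end{align}
Put $w(x)=\phi(x-a)+\phi(x-b)$, so that $\phi(x-\theta)\le Cw(x)$ for $\theta\in[a,b]$. Put
\[
W(z)=e^{-|z-a|^2}+e^{-|z-b|^2}\asymp\exp\big(-|z|^2+2\beta\re z+2M|\re z|\big).
\]
Let $\fock$ be the space of entire functions with $\norm F^2:=\pi^{-1}\int_\CC|F|^2W<\infty$.

The map $h\mapsto h*\phi$ sends the monic Hermite polynomial $\mathrm{He}_j$ to $z^j$. It is thus an isometry from $L^2(\phi)$ onto the entire functions that are square integrable against $\pi^{-1}e^{-|z|^2}$ \citep{bargmann}. Translate this statement by $a$ and by $b$. The two preimages of an $F\in\fock$ agree, by uniqueness of Laplace transforms. So \emph{$h\mapsto h*\phi$ is an isometry from $L^2(w)$ onto $\fock$}.

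For $|\zeta|\le1$ and $|z|\le R$, define
\[
\psi(\zeta)=\frac4\pi\sum_{j\ge1}\frac{(-1)^{j+1}}{4j^2-1}\zeta^{2j},\qquad \Phi_R(z)=\exp\big(\beta z+MR\,\psi(z/R)\big).
\]
Then $\re\psi(e^{it})=|\cos t|-2/\pi$ and $|\psi(\zeta)|\le|\zeta|^2$. In particular $|\Phi_R(z)|\ge e^{-C|z|}$, and $\Phi_R(z)=e^{\beta z}(1+O(1/R))$ on each fixed disc.

\begin{lemma}
\label{lem:circle}
For every $F\in\fock$ there is $R\in[\sqrt m,\sqrt m+1]$ such that
\[
\int_0^{2\pi}|(F\Phi_R)(Re^{it})|\,dt\le C\norm F\,(R/\cp)^m/\sqrt{N_m}.
\]
\end{lemma}

\begin{proof}
Some $R$ in this range has $R\int(|F|^2W)(Re^{it})\,dt\le\pi\norm F^2$. On $|z|=R$ we have $|\Phi_R|^2\asymp We^{R^2-4MR/\pi}$. Hence
\[
\int|F\Phi_R|^2dt\le C\norm F^2R^{-1}e^{R^2-4M\sqrt m/\pi}.
\]
From $\log(1+x)\ge x-x^2/2$ we get $R^2-2m\log R\le m-m\log m+2$. By Stirling's formula, $R^{-1}e^{R^2}\le CR^{2m}/m!$. Now apply the Cauchy--Schwarz inequality.
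\end{proof}

The next lemma shows that this bound is attained. Together, the two lemmas identify the threshold $N_m$.

\begin{lemma}
\label{lem:mult}
There is an entire function $G_m$, real on $\R$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $G_m(z)=e^{-\beta z}(1+O(m^{-1/2}))$ on each fixed disc.
\item If a polynomial satisfies $|p(z)|\le e^{mV(z)}$ for $|z|\ge\sqrt m/2$, then $\norm{pG_m}\le C\sqrt{N_m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=\phi^2/w$, so that $\log v(x)\ge-x^2/2-\beta x-M|x|-C$. Let $p_m$ be the monic orthogonal polynomial of degree $m$ for $v$, and put $B_m=\int p_m^2v$. We bound $B_m$ from below by Szeg\H{o}'s classical argument.

The arcsine density $\sigma(x)=\pi^{-1}(4m-x^2)^{-1/2}$ is even, with $\int x^2\sigma=2m$ and $\int|x|\sigma=4\sqrt m/\pi$. It satisfies $\int\log|x-z|\,\sigma(x)\,dx\ge\log\sqrt m$ for all $z\in\CC$. By Jensen's inequality,
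\[
\log B_m\ge\int\sigma\log\frac{p_m^2v}{\sigma}\ge m\log m+\log\sqrt m-m-\frac{4M\sqrt m}{\pi}-C .
\]
Thus $B_m\ge c_0\,m!\,e^{-4M\sqrt m/\pi}$.

Let $h=m!\,p_m\phi/(wB_m)$. The $j$th Taylor coefficient of $h*\phi$ is
\[
\frac1{j!}\int h\,\mathrm{He}_j\,\phi=\frac{m!}{j!\,B_m}\int p_m\mathrm{He}_j\,v,
\]
which is $0$ for $j<m$ and $1$ for $j=m$. Hence $h*\phi=z^mG_m$ with $G_m$ entire and $G_m(0)=1$, and
\begin{align}
\label{eq:zm}
\norm{z^mG_m}^2=\int h^2w=m!^2/B_m\le C\,\cp^{2m}N_m .
\end{align}
Lemma~\ref{lem:circle}, applied to $z^mG_m$, gives $\int|G_m\Phi_R|\,dt\le C$ on a circle of radius $R\ge\sqrt m$. By Cauchy's formula, $|G_m\Phi_R-1|\le C|z|/R$ for $|z|\le R/2$. This proves (i), and shows that $|G_m|\le e^{C\sqrt m}$ for $|z|\le\sqrt m/2$.

For (ii), the region $|z|\ge\sqrt m/2$ contributes at most $CN_m$ to $\norm{pG_m}^2$, by \eqref{eq:far} and \eqref{eq:zm}. By the maximum principle for $p$, the remaining disc contributes at most $\cp^{-2m}(m/4)^me^{C\sqrt m}$. This is $o(N_m)$ because $4>e$.
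\end{proof}

\subsection{Approximation of a step}

Take the extremal polynomial of degree $j$ in \ref{F3}, and move each zero that lies in a gap to the nearer endpoint of that gap. Each move at most doubles the modulus on $I$. Normalize the result to a real polynomial $T_j$ with $\norm{T_j}_I=1$. Then $jV-\log|T_j|$ is nonnegative and harmonic on $(\CC\cup\{\infty\})\setminus I$, and is at most $C$ at infinity. By Harnack's inequality,
\begin{align}
\label{eq:cheb}
|T_j(z)|\ge c_0\,e^{jV(z)}\quad\text{outside any fixed neighborhood of }I .
\end{align}

Fix $R_0\ge\max\{|a|,|b|\}+1$ such that $V\ge\max_k\kappa_k+1$ on $|z|=R_0$. Let $D$ be the closed disc $|z|\le R_0$, and let $D_k=D\cap\{\re z\le x_k\}$. By \ref{F3},
\[
V(x_k+iy)=\kappa_k+\tfrac12\int\log\Big(1+\frac{y^2}{(x_k-t)^2}\Big)d\omega_I(t)\ge\kappa_k+c_0y^2,\qquad|y|\le R_0 .
\]
Consequently
\begin{align}
\label{eq:saddle}
\oint_{\partial D_k}|z-x_k|^je^{-mV(z)}|dz|\le Cm^{-(j+1)/2}e^{-\kappa_km},\qquad j=0,1 .
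\end{align}

For $u$ holomorphic near $D$ and real on the real axis, define the real polynomial
\[
J_mu(\zeta)=\frac1{2\pi i}\oint_{\partial D_{k_*}}\Big(1-\frac{T_m(\zeta)}{T_m(z)}\Big)\frac{u(z)}{z-\zeta}\,dz\ \in\Pi_m .
\]
The first term in the bracket contributes $\xi u$ on $I$ and $0$ outside $D$. Bounding the second by \eqref{eq:cheb} and \eqref{eq:saddle} gives
\begin{align}
\label{eq:J}
\norm{\xi u-J_mu}_I\le C\eps_m\norm u_D,\qquad |J_mu(\zeta)|\le C\eps_m\norm u_D\,e^{mV(\zeta)}\quad(|\zeta|\ge R_0+1).
\end{align}

For $\beta=0$, the next estimate goes back to Fuchs \citep{fuchs}.

\begin{lemma}
\label{lem:A}
$A_m\asymp\eps_m$.
\end{lemma}

\begin{proof}
The upper bound is \eqref{eq:J} with $u=e^{\beta z}$. For the lower bound, let $p$ attain $A_m$, and put $q=p'-\beta p$, so that $(e^{-\beta\theta}p)'=e^{-\beta\theta}q$. Let $t_m$ be the Taylor polynomial of degree $m$ of $e^{\beta\theta}$. On $I$, both $t_m-e^{\beta\theta}$ and $t_m'-\beta t_m$ are bounded by $C^m/m!$. Put $A'=A_m+C^m/m!$.

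On each $I_j=[a_j,b_j]$, the function $p-\xi t_m$ is a polynomial of degree at most $m$, bounded by $CA'$. Bernstein's inequality gives $|q(\theta)|\le CmA'\,((\theta-a_j)(b_j-\theta))^{-1/2}$ there. With $Y=\prod_j(\theta-a_j)(\theta-b_j)$, it follows that $\norm{q^2Y}_I\le C(mA')^2$. By \eqref{eq:bw}, $|q|\le CmA'e^{mV}|Y|^{-1/2}$ on the gap containing $x_{k_*}$. On that gap $V(x)\le\kappa_*-c_0(x-x_{k_*})^2$. Integrating $e^{-\beta\theta}q$ across it gives $1-2A_m\le CA'/\eps_m$. Since $A_m\to0$ and $C^m/m!=o(\eps_m)$, the claim follows.
\end{proof}

\begin{prop}
\label{prop:key}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item There is $F\in\fock$, real on $\R$, with $\norm F\le C\eps_m\sqrt{N_m}$ and $\norm{\xi-F}_I\le(1+Cm^{-1/2})A_m$.
\item There is a constant $C_1$ such that every $F\in\fock$ that is real on $\R$ satisfies
\[
\norm{\xi-F}_I+C_1\norm F/\sqrt{N_{m+1}}\ge(1-Cm^{-1/2})A_m .
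\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $p_*$ attain $A_m$, and let $u=1/G_m-e^{\beta z}$, so that $\norm u_D\le Cm^{-1/2}$. Put $p=p_*+J_mu$ and $F=pG_m$. On $I$,
\[
\xi-F=G_m\big[(\xi e^{\beta\theta}-p_*)+(\xi u-J_mu)\big].
\]
The error bound follows from Lemma~\ref{lem:mult}(i), \eqref{eq:J} and Lemma~\ref{lem:A}. Next, $p-J_m(1/G_m)=p_*-J_m(e^{\beta z})$ lies in $\Pi_m$ and is $O(\eps_m)$ on $I$. By \eqref{eq:bw} and \eqref{eq:J}, $|p|\le C\eps_me^{mV}$ for $|z|\ge R_0+1$. Lemma~\ref{lem:mult}(ii) now bounds $\norm F$.

(ii) Take $R$ from Lemma~\ref{lem:circle}, with $m+1$ in place of $m$. Let $q\in\Pi_m$ interpolate $F\Phi_R$ at the zeros of $T_{m+1}$. Hermite's remainder formula reads
\[
(F\Phi_R-q)(\theta)=\frac{T_{m+1}(\theta)}{2\pi i}\oint_{|z|=R}\frac{F(z)\Phi_R(z)}{T_{m+1}(z)(z-\theta)}\,dz .
\]
By \eqref{eq:far} and \eqref{eq:cheb}, $|T_{m+1}|\ge c_0(R/\cp)^{m+1}$ on this circle. Hence $\norm{F-q/\Phi_R}_I\le C_1\norm F/\sqrt{N_{m+1}}$.

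It remains to bound $\norm{\xi-q/\Phi_R}_I$ from below. Let $u=\Phi_R-e^{\beta z}$, so that $\norm u_D\le Cm^{-1/2}$. On $I$,
\[
\xi-q/\Phi_R=\Phi_R^{-1}\big[(\xi e^{\beta\theta}-(q-J_mu))+(\xi u-J_mu)\big].
\]
Since $q-J_mu\in\Pi_m$, the norm of this function is at least $(1-Cm^{-1/2})A_m-Cm^{-1/2}\eps_m$. Lemma~\ref{lem:A} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:order}}

Write $\theta=(\theta_1,\theta')$, where $\theta_1$ is the coordinate along the axis. Fix $r\le1/2$ with $0<2r\le\min_k\dist(x_k,I)$. In the next lemma $Q$ need not be supported in $E$. Its positivity makes up for this, as in the Chebyshev--Markov--Stieltjes inequalities.

\begin{lemma}
\label{lem:stable}
Let $P\in\probs(E)$ and $Q\in\probs(E^r)$ satisfy $\chi^2(f_Q,f_P)\le1/N_m$, and let $\mu=Q-P$. Then for $1\le k<K$,
\begin{align}
\label{eq:stable1}
\norm{(\xi_k(\theta_1)\mu)*\phi}_1\le Cm^{-1/2}e^{-\kappa_km}.
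\end{align}
If $d=1$ and $u$ is entire, then
\begin{align}
\label{eq:stable2}
\Big|\int\xi u\,d\mu-u(x_{k_*})\int\xi\,d\mu\Big|+\Big|\int u\,d\mu\Big|\le Cm^{-1/2}\eps_m\norm u_D .
\end{align}
\end{lemma}

\begin{proof}
Let $v=h'*\phi$ on $\R^{d-1}$ with $|h'|\le1$; for $d=1$, $v$ is a constant of modulus at most $1$. For $F=h*\phi\in\fock$, the Cauchy--Schwarz inequality gives
\begin{align}
\label{eq:cs}
\Big|\int F(\theta_1)v(\theta')\,d\mu\Big|=\Big|\int h(x_1)h'(x')(f_Q-f_P)\Big|\le C\norm F/\sqrt{N_m},
\end{align}
because the first marginal of $f_P$ is at most $Cw$.

Let $U=T_{\lfloor m/2\rfloor}^2G_m$. By Lemma~\ref{lem:mult}, $\norm U\le C\sqrt{N_m}$, $U\ge0$ on $I^r$, and $U\le C$ on $I$. Taking $F=U$ and $v=1$ in \eqref{eq:cs} gives $\int U\,dQ\le C$. Hence $\int U\,d|\mu|\le C$.

Let $z$ lie on $\partial D$ or on some $\partial D_k$. Then $\dist(z,I^r)\ge r$, and $|U(z)|\ge c_0e^{mV(z)}$ by \eqref{eq:cheb}. Write
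\[
\frac1{z-\theta_1}=F_z(\theta_1)+\frac{U(\theta_1)}{U(z)(z-\theta_1)},\qquad F_z(\zeta):=\frac{1-U(\zeta)/U(z)}{z-\zeta}.
\]
The function $F_z$ is entire, and $\norm{F_z}\le C\norm{1-U/U(z)}$. To see this, compare the integrands where $|\zeta-z|\ge1$, and use the maximum principle and the mean value inequality where $|\zeta-z|<1$. Thus $\norm{F_z}\le C\sqrt{N_m}\,e^{-mV(z)}$, since $N_m$ grows faster than any exponential. Combining these bounds,
\begin{align}
\label{eq:cauchy}
\Big|\int\frac{v(\theta')}{z-\theta_1}\,d\mu(\theta)\Big|\le Ce^{-mV(z)} .
\end{align}

For entire $u$ and $\theta\in E^r$, Cauchy's formula gives
\[
\xi_k(\theta_1)u(\theta)=\frac1{2\pi i}\oint_{\partial D_k}\frac{u(z,\theta')}{z-\theta_1}\,dz .
\]
If $u=h*\phi$ with $|h|\le1$, then $u(z,\cdot)=h_z*\phi$ with $|h_z|\le e^{R_0^2/2}$. So \eqref{eq:cauchy} and \eqref{eq:saddle} with $j=0$ give \eqref{eq:stable1}. For the first term in \eqref{eq:stable2}, apply the same formula to $u-u(x_{k_*})$, which is bounded by $C\norm u_D|z-x_{k_*}|$ on $D$, and use $j=1$. For the second term, integrate over $\partial D$.
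\end{proof}

\begin{lemma}
\label{lem:pair}
For each $\epsilon\in(0,1)$ there are $P_\pm\in\probs(I)$ with
\[
\chi^2(f_{P_+},f_{P_-})\le\frac{C}{\epsilon N_{m+1}},\qquad \int\xi\,d(P_+-P_-)\ge2(1-\epsilon)(1-o(1))A_m .
\]
\end{lemma}

\begin{proof}
For measures on the axis, the other coordinates are pure noise, so we may take $d=1$. Let $t=C_1/\sqrt{N_{m+1}}$. On real continuous functions on $I$, consider the seminorm $y\mapsto\inf_F\{\norm{y-F}_I+t\norm F\}$, where $F\in\fock$ is real on $\R$. By the Hahn--Banach theorem and Proposition~\ref{prop:key}(ii), there is a signed measure $\mu$ on $I$ with
\[
|\mu|(I)\le1,\qquad \Big|\int F\,d\mu\Big|\le t\norm F\ \text{ for all such }F,\qquad\int\xi\,d\mu\ge(1-o(1))A_m .
\]
The middle condition says that $\int(\mu*\phi)^2/w\le t^2$. With $F=1$ it gives $|\mu(I)|\le\sqrt2\,t$.

Replace $\mu$ by $(\mu-\mu(I)\delta_b)/(1+\sqrt2\,t)$. Now $\mu(I)=0$ and $\int(\mu*\phi)^2/w\le9t^2$, and the first and third conditions still hold. Put
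\[
P_\pm=(1-\epsilon)(|\mu|\pm\mu)+\tfrac12\big(1-(1-\epsilon)|\mu|(I)\big)(\delta_a+\delta_b).
\]
Then $P_+-P_-=2(1-\epsilon)\mu$ and $f_{P_-}\ge\epsilon w/2$, which gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
\emph{Upper bounds in (a) and (b).} Assume \eqref{eq:fit}, and put $m'=m_n-2d-3$. Then $N_{m'}\le Cn/m_n^{2d+3}$, so $N_{m'}\delta_n^2\to0$. Thus Lemma~\ref{lem:stable} applies to $Q=\wh P$ with $m'$ in place of $m$. On $E^r$ we have $\one_{E_k^r}=\xi_k-\xi_{k-1}$, where $\xi_0=0$ and $\xi_K=1$. By \eqref{eq:stable1} and $\norm{f_{\wh P}-f_P}_1\le C\delta_n$, the loss is $O(\eps_{m'})=O(\eps_{m_n})$.

\emph{Lower bound in (a).} Use Lemma~\ref{lem:pair} with $m=m_n+1$ and $\epsilon=1/2$. Then $n/N_{m+1}\le N_m/N_{m+1}\to0$. Since $\int\xi\,dP=\sum_{k\le k_*}\int g_k$, the two-point method and Lemma~\ref{lem:A} give $K\risk_n\ge c_0\eps_{m_n}$.

\emph{Upper bound in (c).} Here $m=m_n$ eventually. We estimate the partial sums $(\xi_kP)*\phi$ and take differences. Let $\wh P$ be the estimator for known supports. For $k\ne k_*$, the plug-in estimate $(\xi_k\wh P)*\phi$ has risk $o(\eps_m)$ by \eqref{eq:stable1}.

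For $k=k_*$, take $F=h*\phi$ from Proposition~\ref{prop:key}(i), and put $\wh t=n^{-1}\sum_ih(X_i)$. Bounding its bias and variance gives
\[
\E\Big|\wh t-\int\xi\,dP\Big|\le\norm{\xi-F}_I+\frac{C\norm F}{\sqrt n}\le(1+o(1))A_m .
\]
Use the corrected estimate
\[
(\xi\wh P)*\phi+\Big(\wh t-\int\xi\,d\wh P\Big)\phi(\cdot-x_{k_*}).
\]
Apply \eqref{eq:stable2} to the Gaussian convolutions of all functions bounded by $1$. This shows that, on the good event, the $L^1$ error of the corrected estimate is at most $|\wh t-\int\xi\,dP|+o(\eps_m)$. Off that event it is at most $|\wh t-\int\xi\,dP|+C$. Hence $\risk_n\le(1+o(1))A_m$.

\emph{Lower bound in (c).} By Lemma~\ref{lem:pair}, with $\epsilon$ arbitrarily small, the minimax risk for $\int\xi\,dP$ is at least $(1-o(1))A_m$. We have just seen that $\int\xi_{k_*-1}\,dP$ can be estimated with risk $o(A_m)$. So the same lower bound holds for the difference of the two, which is $\int g_{k_*}$.
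\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
The set $I$ is the preimage of $[(s-1)^2/4,(s+1)^2/4]$ under $z\mapsto z^2$. Hence $\cp=\sqrt s/2$, $\kappa=V(0)=\frac12\log s$, $b-a=s+1$ and $\beta=0$. The first claims follow from Theorem~\ref{thm:order}(a).

The quantity $2A_m$ is the error of best approximation to $\operatorname{sgn}$ on $I$, and $A_{2j+1}=A_{2j+2}$ by symmetry. Eremenko and Yuditskii \citep{ey} proved that on $[-1,-y]\cup[y,1]$ this error, in degree $2j+1$, is asymptotic to
\[
\frac{1-y}{\sqrt{\pi yj}}\Big(\frac{1-y}{1+y}\Big)^j .
\]
Taking $y=(s-1)/(s+1)$ gives $A_{2j+1}\sim s^{-j}/\sqrt{\pi(s^2-1)j}$. The risk is nonincreasing in the sample size, and
\[
\min\{n,\lfloor\sqrt j\,N_{2j+1}\rfloor\}\le n\le\max\{n,\lceil N_{2j+3}/\sqrt j\,\rceil\}.
\]
Theorem~\ref{thm:order}(c) applies to these two sample sizes with $m=2j+1$ and $m=2j+2$ respectively.
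\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bayes}]
The derivative of $\log(g_1/g_2)$ is a mean of $\theta$ over $E_1$ minus a mean over $E_2$, so it is at most $-\dist(E_1,E_2)$. Hence $\log(g_1/g_2)$ has a unique zero $\tau(P)$. Over $\loc(P_0)$, this zero is bounded and $g_k(\tau(P))\ge c_0$. We will apply Lemma~\ref{lem:stable} to the functions $u=\phi(y-\cdot)$, which are bounded on $D$ uniformly in $y\in\R$.

Under \eqref{eq:fit}, the bounds \eqref{eq:stable1} and \eqref{eq:stable2} give $\sup_y|\wh g_k(y)-g_k(y)|\le C\eps_{m_n}$. So $\log(\wh g_1/\wh g_2)$ is $O(\eps_{m_n})$ at $\tau(P)$. Its derivative is at most $-c_0$, so its zero lies within $C\eps_{m_n}$ of $\tau(P)$.

For the lower bound, take $P_\pm$ from Lemma~\ref{lem:pair} with $m=m_n+1$ and $\epsilon=1/2$, and replace them by $(P_0+P_\pm)/2\in\loc(P_0)$. Their $\chi^2$-divergence is at most $C/N_{m+1}$, which is both $o(1/n)$ and $o(1/N_m)$. Also $t:=\int\xi\,d(P_+-P_-)\ge c_0\eps_m$. By \eqref{eq:stable2}, uniformly in $y$,
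\[
(g_1^+-g_2^+)(y)-(g_1^--g_2^-)(y)=2t\,\phi(y-x_1)+o(\eps_m),
\]
where $g_k^\pm$ are the weighted components of $P_\pm$. So the $1$-Lipschitz function $g_1^+-g_2^+$ is at least $c_0\eps_m$ at $\tau(P_-)$, and it vanishes at $\tau(P_+)$. Hence $|\tau(P_+)-\tau(P_-)|\ge c_0\eps_m$, and the two-point method completes the proof.
\end{proof}

\end{document}
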